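\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A (exact DPI from nearly linearly many samples)}
\newtheorem*{thmB}{Theorem B (lower bounds)}
\newtheorem*{thmC}{Theorem C (exact DPI near a prescribed information measure)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\title{Exact Data Processing with Bounded Estimators:\\
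Truthful Peer Prediction from Nearly Linearly Many Tasks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A dominantly truthful multi-task peer-prediction mechanism pays an unbiased
estimate of a dependence measure that satisfies the data processing inequality
(DPI). Kong proved that, with \(n\) possible signals, a nonzero measure of this
kind needs exactly \(2n\) tasks. A nonzero reward, however, can be negligible
compared with the payments that produce it. If payments lie in \([-1,1]\), the
determinant mechanism gives two moderately noisy honest agents an expected reward
exponentially small in \(n\), however many tasks it uses.

We show that this loss is avoidable, and determine the number of tasks needed to
avoid it up to logarithmic factors in \(n\). We construct a statistic of
\(O(n\log^5n)\) samples, with values in \([-1,1]\), whose expectation vanishes at
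independence, satisfies one-sided DPI exactly at every joint distribution, and is
at least \(1-1/n\) at every well-conditioned distribution with balanced
marginals. Any constant reward requires \(\Omega(n\log n)\) samples. With
\(O(n)\) samples, every reward is exponentially small.

The construction also makes standard information measures exactly truthful after
an arbitrarily small change on well-conditioned distributions. This takes
\(\widetilde O(n)\) tasks for the information measure of the quadratic scoring
rule and \(\widetilde O(n^2)\) tasks for Shannon mutual information.
\end{abstract}

\section{Introduction}

How many samples are needed for a dependence measure to obey the data processing
inequality exactly and still be visible above the noise of its own estimator? We
show that the answer is nearly linear in the alphabet size.

Consider two agents, Alice and Bob, who report on \(\ell\) independent tasks. Let
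the \(n\times m\) matrix \(U\) be the joint law of their reports on one task, and
let \(F(U)\) be Alice's expected payment. If she passes her reports through a
column-stochastic matrix \(T\), the law becomes \(TU\). Honesty is therefore a
dominant strategy among such task-by-task strategies, whatever the prior,
precisely when \(F(TU)\le F(U)\) for all \(T\) and \(U\). One also asks that
independent reports earn zero.

The basic example is the squared determinant-based mutual information (DMI),
\((\det U)^2\), which can be estimated without bias from \(2n\)
samples~\cite{Kong20}. Kong~\cite{Kong26} recently proved that its main features
are forced. For \(n=m\), every expected payment with these properties is
divisible by \((\det U)^2\), so \(2n\) is the least number of tasks that permits
a nonzero reward. For \(n>m\), no nonzero reward exists.

These results do not address the size of the reward. Size is meaningful once the
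range of the payments is fixed, say to \([-1,1]\). Take the prior
\[
 P_\sigma=\frac{\sigma}{n}I+\frac{1-\sigma}{n^2}\mathbf 1\mathbf 1^\top ,
\]
under which the agents share a uniform signal with probability \(\sigma\) and
otherwise draw independent ones. A multiple of \((\det U)^2\) that is at most one
at \(P_1\) is at most \(\sigma^{2(n-1)}\) at \(P_\sigma\). With ten answers and
\(\sigma=1/2\), a principal must thus be prepared to transfer \(2^{18}\) dollars
for honest work to be worth one dollar more than guessing. Additional tasks do
not help.

Since the determinant factor cannot be removed, one might expect the exponential
loss to be the price of exact truthfulness. We prove that a suitable cofactor
cancels the loss, at the cost of a polylogarithmic factor in the number of tasks.

\subsection{Main results}

Let \(2\le n\le m\), and let \(\Delta_{n,m}\) be the set of \(n\times m\) joint
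distributions, with row marginal \(r=r(U)\) and column marginal \(c=c(U)\). Call
\(F:\Delta_{n,m}\to\mathbb R\) \emph{admissible} if
\begin{align}
 F(TU)&\le F(U)&&\text{for all \(U\) and all column-stochastic }
 T\in\mathbb R^{n\times n},\tag{DPI}\label{dpi}\\
 F(U)&=0&&\text{if }\rank U=1.\tag{IZ}\label{iz}
\end{align}
Call \(F\) \emph{\(\ell\)-payable} if it is the expectation of a statistic of
\(\ell\) i.i.d.\ samples from \(U\) that always takes values in \([-1,1]\).

By~\cite{Kong26}, an admissible payable functional vanishes on matrices of rank
less than \(n\), so it can be large only away from them. Let \(\cP(\mu,\sigma)\)
be the set of \(U\in\Delta_{n,m}\) such that \(r>0\), every \(c_\alpha\ge\mu\),
and all \(n\) singular values of
\[
 \diag(r)^{-1/2}\,U\,\diag(c)^{-1/2}
\]
are at least \(\sigma\). For example, \(P_\sigma\in\cP(1/n,\sigma)\). Throughout,
\[
 0<\mu\le1/m,\qquad 0<\sigma\le1,\qquad 0<\eps\le1/2,\qquad
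 \Lambda=\log\frac m{\eps\sigma}.
\]
Logarithms are natural. The letter \(C\) denotes absolute constants that may
change from line to line.

\begin{thmA}
There is an admissible \(\ell\)-payable functional \(F\) with
\[
 \ell\le \frac{C\Lambda^5}{\mu\sigma^4}
 \qquad\text{and}\qquad F\ge1-\eps\ \text{ on }\cP(\mu,\sigma).
\]
The inequality \eqref{dpi} is strict if \(\rank U=n\) and \(T\) is not a
permutation.
\end{thmA}

The parameters \(\mu\) and \(\sigma\) affect only where the reward is large. DPI
holds on the whole simplex, with no error term.

\begin{thmB}
Let \(F\) be admissible and \(\ell\)-payable.
\begin{enumerate}[label=(\roman*)]
\item For every \(U\), we have \(F(U)\le\exp(-n4^{-\ell/n})\).
\item If \(n=m\), \(\sigma\le1/2\), and \(F\ge1/2\) on \(\cP(1/n,\sigma)\), then
\(\ell\ge\frac n{3\sigma^2}\log(1+\frac n{12})\).
\end{enumerate}
\end{thmB}

For equal alphabets, marginals of order \(1/n\), and fixed \(\sigma\le1/2\), the
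sample complexity of a constant reward therefore lies between the orders
\(n\log n\) and \(n\log^5n\). The table compares rewards at \(P_{1/2}\) when
payments lie in \([-1,1]\).

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Admissible functional & Samples & Reward at \(P_{1/2}\)\\
\midrule
A multiple of \((\det U)^2\) & any number & at most \(4^{-(n-1)}\)\\
A polynomial in \((\det U)^2\) (Remark~\ref{rem:dmi}) & \(\ell\) &
 at most \(\ell^2\,4^{-(n-1)}\)\\
Any (Theorem B) & \(O(n)\) & at most \(e^{-\Omega(n)}\)\\
Theorem A & \(O(n\log^5n)\) & at least \(1-1/n\)\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Consequences for information measures.}
The functional of Theorem A is nearly constant on \(\cP(\mu,\sigma)\). A
principal may prefer a reward that grows with the information supplied. For a
convex function \(G\) on the distributions on \([m]\), put
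\[
 I_G(U)=\sum_{i:\,r_i>0}r_i\,G(U_{i\bullet}/r_i)-G(c).
\]
This is the value of Alice's report for predicting Bob's under the proper scoring
rule associated with \(G\). Nontrivial measures of this form have no fixed-sample
unbiased estimator~\cite{ABC26,Kong26}. On well-conditioned distributions, an
arbitrarily small change removes the obstruction.

\begin{thmC}
Let \(G\) be convex and have a \([0,1]\)-valued unbiased estimator from \(d\ge1\)
samples. There is an admissible \(\ell\)-payable functional \(F\), with
\(\ell\le Cd\Lambda^5/(\eps\mu\sigma^4)\), such that
\[
 F\le I_G+\eps\ \text{ on }\Delta_{n,m},\qquad
 F\ge I_G-\eps\ \text{ on }\cP(\mu,\sigma).
\]
\end{thmC}

The quadratic scoring rule has \(d=2\). Corollary~\ref{cor:shannon} treats
Shannon mutual information.

\paragraph{Consequences for peer prediction.}
When \(n=m\), both agents can be paid in this way. The resulting mechanism has a
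fixed number of tasks and bounded payments, and it is dominantly truthful at
every prior. At well-conditioned priors, honest agents receive almost the largest
possible payment (Section~\ref{sec:pp}).

\paragraph{Proof outline.}
Up to normalization, DMI multiplies the squared singular values of \(U\). We
first pass each of them through a concave polynomial that rises quickly from zero
to nearly one. With exact normalization by the marginals this would preserve DPI,
but the factors \(1/r_i\) cannot be estimated. We replace them by an entire
function, after which individual singular values can increase under garbling.
Section~\ref{sec:dpi} shows that the product still cannot increase. The reason is
that a row light enough to feel the replacement also produces a small singular
value, where the product is most sensitive to mixing.

To estimate this functional, we evaluate it at an empirical table with random
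complex weights, chosen to cancel the sampling bias exactly. The weights move the
eigenvalues slightly off the real axis, into a region where the polynomial still
has modulus at most one. Thus errors in the \(n\) factors do not compound, and it
suffices to control the noise in operator norm. This is why far fewer than
\(nm\) samples are enough.

\subsection{Related work}

\paragraph{Exact truthfulness.}
The multi-task model is due to Dasgupta and Ghosh~\cite{DG13}, and its connection
with DPI to Kong and Schoenebeck~\cite{KS19}. After DMI, Kong~\cite{Kong22}
constructed the volume mutual informations. These have degree at least
\(n(n-1)\), and they approximate a threshold reward around a chosen target
distribution as the degree tends to infinity. Aznag et al.~\cite{ABC26} classify
the binary measures of degree at most five and study the variance of DMI. They
also estimate the quadratic-score information using an unbounded random number of
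samples. In their terminology, our admissible functionals are row mutual
informations.

The closest work is~\cite{Kong26}, whose model we use. Theorem B relies on its
zero-row theorem, and the last step of Proposition~\ref{prop:fixed} is a
quantitative form of its constant-compensation argument.

\paragraph{Approximate truthfulness and sensitivity.}
Mechanisms that learn a scoring function from the reports have incentive
guarantees with an additive error~\cite{SAFP16,SY21}. For example, the analysis
of detail-free Correlated Agreement in~\cite{SAFP16} uses
\(\widetilde O(n^3/\eps^2)\) tasks for error \(\eps\). The size of an incentive
relative to the noise in the payment is studied under the name
\emph{sensitivity}, and it governs the budget needed to induce effort;
see~\cite{ZXPS25} and the references there.

\paragraph{Spectral measures and unbiased estimation.}
The exactly normalized singular values are known to satisfy
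DPI~\cite{KU11,CMM17}. Unbiased estimation of polynomials under Poisson sampling
is a standard tool in entropy estimation~\cite{JVHW15,WY16}. Our complex weights
represent that estimator in a form that can be bounded. They are a Poisson
analogue of Stefanski's use of imaginary noise to cancel Gaussian measurement
error~\cite{Ste89}.

\paragraph{Organization.}
Section~\ref{sec:setup} defines the functional, Section~\ref{sec:dpi} proves DPI
for it, and Section~\ref{sec:est} completes the proof of Theorem A.
Sections~\ref{sec:info} and~\ref{sec:pp} prove Theorems C and B, respectively.
The appendix constructs the one-variable polynomial.

\section{Set up}\label{sec:setup}

We write \(\|\cdot\|\) for the operator norm, \(\|\cdot\|_1\) for the entrywise
\(\ell^1\) norm, and \(y_+=\max\{y,0\}\). The row sums \(r(Z)\), column sums
\(c(Z)\), and total sum \(\tau(Z)\) are defined for every complex matrix \(Z\).
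A statistic may use internal randomness, since averaging it out preserves the
expectation and the bounds on the range.

\begin{lemma}[Saturating polynomial]\label{lem:filter}
There is an absolute constant \(C_0\ge1\) with the following property. For an
integer \(q\ge1\), put
\[
 K=\frac{C_0q}{\sigma^2},\qquad \psi_0=\frac{2^{-q}\sigma^4}{C_0},\qquad
 D=\frac{C_0q}{\sigma},\qquad \delta=\frac1D .
\]
There is a real polynomial \(f\) of degree at most \(D\) such that:
\begin{enumerate}[label=(\roman*)]
\item \(f(0)=0\), and on \([0,1]\) the function \(f\) is strictly increasing,
concave, and at most one. Moreover, \(f(\sigma^2/4)\ge1-e^{-q/C_0}\).
\item The function \(\psi(\lambda)=\lambda f'(\lambda)/f(\lambda)\) satisfies
\(\max\{1-K\lambda,\psi_0\}\le\psi(\lambda)\le1\) on \((0,1]\).
\item For all \(\theta\in\mathbb C\), we have \(|f(\theta^2)|\le(1+|\theta|)^D\)
and
\[
 |f(\theta^2)|\le\exp\bigl(D\,(\dist(\theta,[-1,1])-\delta)_+\bigr).
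\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:filter}. Our substitute for \(1/r\) is the
entire function
\[
 p_L(r)=\int_0^Le^{-tr}\,dt=\frac{1-e^{-Lr}}r .
\]
For \(r\ge0\) it satisfies \(0<p_L(r)\le\min\{L,1/r\}\). Also
\(p_L(r)=L/a(Lr)\), where
\[
 a(x)=x+\beta(x),\qquad \beta(x)=\frac x{e^x-1},\qquad\beta(0)=1 .
\]

\paragraph{Parameters.}
Take \(q=\lceil C_0\Lambda\rceil\). Choose \(b\) and \(L\) with
\begin{equation}\label{eq:param}
 3\le b\le C\Lambda,\qquad 32\beta(b)\le\eps\psi_0,\qquad
 L\ge L_0:=\frac{32(b+1)K}{\mu}.
\end{equation}
Such a \(b\) exists because \(\log(1/(\eps\psi_0))\le C\Lambda\). Theorem A uses
\(L=L_0\), and Theorem C uses \(L=L_0/\eps\).

\paragraph{The saturated determinant.}
For \(Z\in\mathbb C^{n\times m}\), define
\begin{equation}\label{eq:Phi}
 H(Z)=\diag\bigl(p_L(r(Z))\bigr)\,Z\,\diag\bigl(p_{1/\mu}(c(Z))\bigr)\,Z^\top,
 \qquad \Phi(Z)=\det f(H(Z)).
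\end{equation}
The rows and columns are normalized at different scales, \(L\) and \(1/\mu\). The
proof of DPI depends on this difference. For a nonnegative matrix \(U\) of any
total mass, put
\[
 M(U)=\diag(p_L(r))^{1/2}\,U\,\diag(p_{1/\mu}(c))^{1/2},\qquad
 B(U)=M(U)M(U)^\top .
\]
Then \(H(U)\) is similar to \(B(U)\), so \(\Phi(U)=\det f(B(U))\).

\begin{lemma}[Size of the functional]\label{lem:size}
For \(U\ge0\), we have \(\|M(U)\|\le1\), \(B(U)_{ii}\le r_i/\mu\), and
\(0\le\Phi(U)\le1\). If \(\rank U<n\), then \(\Phi(U)=0\). If
\(U\in\cP(\mu,\sigma)\), then \(\Phi(U)\ge1-\eps\).
\end{lemma}
\begin{proof}
Cauchy--Schwarz gives
\((\sum U_{i\alpha}y_iz_\alpha)^2\le(\sum r_iy_i^2)(\sum c_\alpha z_\alpha^2)\),
so \(\|M\|\le1\). Next,
\(B_{ii}\le p_L(r_i)\mu^{-1}\sum_\alpha U_{i\alpha}^2\le r_i/\mu\). The range and
the vanishing of \(\Phi\) follow from Lemma~\ref{lem:filter}(i).

If \(U\in\cP(\mu,\sigma)\), then
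\(\sigma^2\le\sum_\alpha U_{i\alpha}^2/(r_ic_\alpha)\le r_i/\mu\), so
\(Lr_i\ge1\). Hence \(r_ip_L(r_i)\) and \(c_\alpha p_{1/\mu}(c_\alpha)\) are all
at least \(1/2\). Every eigenvalue of \(B\) is then at least \(\sigma^2/4\), and
\(\Phi(U)\ge1-ne^{-\Lambda}\ge1-\eps\).
\end{proof}

\section{Exact data processing for the saturated determinant}\label{sec:dpi}

We work with the scaled row masses \(x_j=Lr_j\), and write \(a_j=a(x_j)\) and
\(\beta_j=\beta(x_j)\). Call \(j\) \emph{light} if \(x_j\le b\), and \emph{heavy}
otherwise. Set
\[
 (\omega_j,\vartheta_j)=
 \begin{cases}(3/4,\ 1/8),&j\text{ light},\\
 (\psi_0/2,\ \psi_0/2),&j\text{ heavy}.\end{cases}
\]
By \eqref{eq:param}, heavy indices have \(\omega_j\ge10\beta(b)\).

On \([0,\infty)\) we have \(-\min\{1/2,\beta\}\le\beta'<0\). Indeed,
\((e^x-1)/x\), \(\beta(x)+x/2=(x/2)\coth(x/2)\), and \(e^x\beta(x)=a(x)\) are all
increasing. In particular, \(a\ge1\).

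If \(a\) were linear, normalization would commute with garbling. The next lemma
bounds the discrepancy in one output row by the amount of mixing in that row.

\begin{lemma}[Normalization defect]\label{lem:scalar}
Let \(x\in[0,\infty)^n\) and \(0\ne t\in[0,1]^n\). Put \(X=\sum_jt_jx_j\),
\(A=\sum_jt_ja_j\), and \(\pi_j=t_ja_j/A\). Then
\[
 \log\frac A{a(X)}\le\sum_j\omega_jt_j(1-\pi_j).
\]
\end{lemma}
\begin{proof}
\emph{Case 1: some heavy index, say \(1\), has \(\pi_1\ge0.9\).} Then
\(a(X)\ge a(t_1x_1)\ge t_1a_1\ge0.9A\), and
\begin{equation}\label{eq:defect}
 A-a(X)=\bigl(t_1\beta_1-\beta(X)\bigr)+\sum_{j\ne1}t_j\beta_j .
\end{equation}
Suppose \(a(X)<3/2\). Then \(X<1\), so \(\beta(X)>1/2\). Also
\(\beta_1\le\beta(3)<1/6\), and the last sum is at most \(0.1A<1/6\). Thus
\eqref{eq:defect} is negative and the claim holds.

Suppose instead that \(a(X)\ge3/2\). Since \(|\beta'|\le\beta(b)\) on
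\([x_1,\infty)\),
\[
 t_1\beta_1-\beta(X)\le t_1\beta(b)(X-x_1)_+
 \le t_1\beta(b)(1-\pi_1)A\le\omega_1t_1(1-\pi_1)\,a(X).
\]
For \(j\ne1\) we have \((1-\pi_j)a(X)\ge1.35>4/3\), and therefore
\[
 t_j\beta_j\le\tfrac34\beta_jt_j(1-\pi_j)\,a(X)\le\omega_jt_j(1-\pi_j)\,a(X).
\]
Add these bounds and use \(\log y\le y-1\).

\emph{Case 2: every heavy index has \(\pi_j<0.9\).} Then
\[
 \xi:=\sum_{j\text{ heavy}}t_j\beta_j\le\sum_{j\text{ heavy}}\omega_jt_j(1-\pi_j).
\]
Mark each light index \(k\) independently with probability \(t_k/2\). For any
\(j\), let
\[
 \rho_j=\prod_{k\text{ light},\ k\ne j}(1-t_k/2)
\]
be the probability that no index other than \(j\) is marked. For light \(k\), let
\(\kappa_k=t_k\rho_k/2\) be the probability that \(k\) alone is marked. Sums over
\(k\) below run over light indices. We have
\(1-\rho_j\ge\sum_{k\ne j}\kappa_k\). Also \(\sum_k\kappa_k\le1/2\), because an
odd number of marks has probability \((1-\prod_k(1-t_k))/2\). Using
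\(-1/2\le\beta'<0\), we obtain
\begin{align*}
 X-\sum_jt_jx_j\rho_j
 &\ge\sum_k\kappa_k(X-t_kx_k)\ \ge\ \sum_k\kappa_k(X-x_k)_+\\
 &\ge\sum_k2\kappa_k\bigl(\beta_k-\beta(X)\bigr)
 \ \ge\ \sum_kt_k\beta_k\rho_k-\beta(X).
\end{align*}
It follows that \(A\sum_j\pi_j\rho_j=\sum_jt_ja_j\rho_j\le a(X)+\xi\). By
Jensen's inequality and \(1-t/2\ge2^{-t}\) on \([0,1]\),
\[
 \log\frac A{a(X)+\xi}\le-\sum_j\pi_j\log\rho_j
 \le(\log2)\sum_kt_k(1-\pi_k).
\]
Finally, \(\log(1+\xi/a(X))\le\xi\) and \(\log2<3/4\).
\end{proof}

For an invertible column-stochastic \(T\), define
\[
 A_i=\sum_jT_{ij}a_j,\qquad \pi_{ij}=\frac{T_{ij}a_j}{A_i},\qquad
 \cE(T,U)=\sum_{i,j}\vartheta_jT_{ij}(1-\pi_{ij})\ge0 .
\]

\begin{theorem}[DPI with a margin]\label{thm:dpi}
The functional \(\Phi\) is admissible. If \(\rank U=n\) and \(T\) is invertible,
then
\[
 \Phi(TU)\le e^{-\cE(T,U)}\,\Phi(U).
\]
\end{theorem}
\begin{proof}
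If \(\rank U<n\) or \(T\) is singular, then \(\Phi(TU)=0\le\Phi(U)\). It
therefore suffices to prove the displayed inequality. Since \(c(TU)=c(U)\), we
have \(M(TU)=\Omega^{1/2}RM(U)\), where
\[
 R=\diag(A_i)^{-1/2}\,T\,\diag(a_j)^{1/2},\qquad
 \Omega=\diag\Bigl(\frac{A_i}{a((Tx)_i)}\Bigr).
\]
We show that \(R\) lowers \(\log\Phi\) by at least \(\cE(T,U)\) more than
\(\Omega\) can raise it.

\emph{The loss from \(R\).} Put \(u_{jk}=e_j/\sqrt{a_j}-e_k/\sqrt{a_k}\). The
columns of \(T\) sum to one, so the pairwise formula for a variance gives
\begin{equation}\label{eq:lap}
 I-R^\top R=\sum_i\sum_{j<k}\frac{T_{ij}a_j\,T_{ik}a_k}{A_i}\,u_{jk}u_{jk}^\top .
\end{equation}
In particular, \(\|R\|\le1\). Let \(B=B(U)\) and \(\Psi=\psi(B)\). By
Lemma~\ref{lem:filter}(ii), \(\Psi\succeq\psi_0I\) and
\(0\preceq I-\Psi\preceq KB\). Lemma~\ref{lem:size} and \eqref{eq:param} give
\[
 (I-\Psi)_{jj}\le \frac{Kr_j}\mu\le\frac{a_j}{32(b+1)},
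 \qquad\text{and hence}\qquad
 u_{jk}^\top(I-\Psi)u_{jk}\le\frac1{8(b+1)} .
\]
If \(j\) is light, the last quantity is at most \(1/(8a_j)\), and likewise for
\(k\). If both are heavy, we use \(\Psi\succeq\psi_0I\). In all cases,
\[
 u_{jk}^\top\Psi u_{jk}\ge
 \frac{\omega_j+\vartheta_j}{a_j}+\frac{\omega_k+\vartheta_k}{a_k}.
\]
Substituting in \eqref{eq:lap} yields
\(\tr\Psi(I-R^\top R)\ge\sum_{i,j}(\omega_j+\vartheta_j)T_{ij}(1-\pi_{ij})\).

Since \(\log f\) is concave, \(Y\mapsto\tr\log f(Y)\) is concave on symmetric
matrices with spectrum in \((0,1]\). Its gradient is \((f'/f)(Y)\). The matrix
\(B'=RBR^\top\) has the same spectrum as \(B^{1/2}R^\top RB^{1/2}\). The tangent
inequality at \(B\) therefore gives
\begin{equation}\label{eq:loss}
 \log\frac{\det f(B')}{\Phi(U)}\le-\tr\Psi(I-R^\top R)
 \le-\sum_{i,j}(\omega_j+\vartheta_j)T_{ij}(1-\pi_{ij}).
\end{equation}

\emph{The gain from \(\Omega\).} Let \(\Omega_-=\diag(\min\{\Omega_{ii},1\})\).
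Let \(\lambda_i\), \(\lambda_i^-\), and \(\lambda_i'\) be the ordered eigenvalues
of \(B(TU)=\Omega^{1/2}B'\Omega^{1/2}\), of \(\Omega_-^{1/2}B'\Omega_-^{1/2}\),
and of \(B'\). They lie in \((0,1]\), and
\(\lambda_i^-\le\min\{\lambda_i,\lambda_i'\}\). As \(f\) increases and
\(f(\lambda)/\lambda\) does not,
\[
 \Phi(TU)=\prod_if(\lambda_i)
 \le\prod_if(\lambda_i^-)\frac{\lambda_i}{\lambda_i^-}
 \le\det f(B')\prod_i\max\{\Omega_{ii},1\}.
\]
Lemma~\ref{lem:scalar}, applied to each row of \(T\), bounds the logarithm of the
last product by \(\sum_{i,j}\omega_jT_{ij}(1-\pi_{ij})\). Combining this with
\eqref{eq:loss} proves the theorem.
\end{proof}

\section{A bounded unbiased estimator}\label{sec:est}

Fix a sufficiently large absolute constant \(C_1\), and put
\begin{equation}\label{eq:nu}
 \nu=C_1LD^2\Lambda,\qquad v=\frac L\nu=\frac{\delta^2}{C_1\Lambda}.
\end{equation}
We first estimate \(\Phi\) from a Poisson number of samples with mean \(\nu\),
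and then pass to a fixed number.

\subsection{Complex weights}

Let \(w=2e^{\mathrm i\varphi}\), where \(\varphi\) has density
\((1+\cos\varphi)/(2\pi)\) on \([-\pi,\pi]\). Then \(\E w=1\) and \(\E w^j=0\)
for \(j\ge2\), so \(\E e^{sw}=1+s\). Given samples \(z_t=(i_t,\alpha_t)\) for
\(t\le N\), take independent copies \(w_t\) of \(w\) and define
\[
 Z=\frac1\nu\sum_{t=1}^Nw_t\,e_{i_t}e_{\alpha_t}^\top,\qquad
 \widehat\Phi(z_1,\dots,z_N)=\E_w\Phi(Z).
\]
This is real, since \(w\) and \(\bar w\) have the same law. Its expectation on
\(N\) samples is the homogeneous polynomial
\(\Phi_N(U)=\sum_{z_1,\dots,z_N}\widehat\Phi(z_1,\dots,z_N)\prod_tU_{z_t}\).

\begin{lemma}[Unbiasedness]\label{lem:unbiased}
For every nonnegative matrix \(U\),
\[
 \sum_{N\ge0}\frac{\nu^N}{N!}\Phi_N(U)=e^{\nu\tau(U)}\Phi(U).
\]
\end{lemma}
\begin{proof}
Let each pair \((i,\alpha)\) occur an independent Poisson number of times, with
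mean \(\nu U_{i\alpha}\). The claim says that \(\E\Phi(Z)=\Phi(U)\). For complex
numbers \(s_{i\alpha}\),
\[
 \E\exp\Bigl(\sum s_{i\alpha}Z_{i\alpha}\Bigr)
 =\exp\Bigl(\nu\sum U_{i\alpha}\bigl(\E e^{s_{i\alpha}w/\nu}-1\bigr)\Bigr)
 =\exp\Bigl(\sum s_{i\alpha}U_{i\alpha}\Bigr).
\]
Thus every monomial in \(Z\) has the same monomial in \(U\) as its expectation.
By \eqref{eq:Phi}, the absolute values of the terms in the Taylor series of
\(\Phi\) sum to at most \(\kappa e^{\kappa\|Z\|_1}\), for some finite \(\kappa\)
depending on the parameters. This is integrable because \(\|Z\|_1\le2N/\nu\).
We may therefore take expectations term by term.
\end{proof}

\subsection{A bound for every sample}

\begin{proposition}[Uniform bound]\label{prop:bound}
For every \(N\) and every sequence \(z_1,\dots,z_N\), we have
\(\E_w|\Phi(Z)|^2\le1+\eps\).
\end{proposition}

For a matrix \(Y\), let \(\|Y\|_{(k)}\) be the sum of its \(k\) largest singular
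values. Put
\[
 \Xi_\delta(Y)=\sum_k(s_k(Y)-\delta)_+=\max_{k\ge0}\bigl(\|Y\|_{(k)}-k\delta\bigr),
\]
where \(s_k(Y)\) are the singular values. The second expression shows that
\(\Xi_\delta\) is convex and that
\(\Xi_{\delta+\delta'}(Y+Y')\le\Xi_\delta(Y)+\Xi_{\delta'}(Y')\).

We use two standard facts about a standard Gaussian vector \(g\). If the \(X_t\)
are real symmetric \(d\times d\) matrices, then
\(\E\|\sum g_tX_t\|\le(2\|\sum X_t^2\|\log(2d))^{1/2}\)
\cite[Theorem~4.1.1]{Tro15}. If \(h\) is \(\lambda\)-Lipschitz, then
\(\E e^{s(h(g)-\E h(g))}\le e^{s^2\lambda^2/2}\) \cite[Theorem~5.5]{BLM13}.

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let \(\widehat U=\E_wZ\ge0\), with row and column sums \(\hat r\) and \(\hat c\).
Put \(P=\diag(p_L(\hat r))\), \(Q=\diag(p_{1/\mu}(\hat c))\),
\(M=M(\widehat U)\), and \(\widetilde M=P^{1/2}ZQ^{1/2}\). Define
\[
 \Theta=\begin{pmatrix}0&M\\M^\top&0\end{pmatrix},\qquad
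 \Theta+E=\begin{pmatrix}0&\widetilde M\\\widetilde M^\top&0\end{pmatrix}.
\]
The matrix \(\Theta\) is real symmetric, and \(\|\Theta\|\le1\) by
Lemma~\ref{lem:size}. Let \(\Gamma=\diag(\gamma)=\Gamma_r\oplus\Gamma_c\) list
the \(n+m\) ratios
\[
 p_L(r_i(Z))/p_L(\hat r_i),\qquad
 p_{1/\mu}(c_\alpha(Z))/p_{1/\mu}(\hat c_\alpha).
\]
Then \(H(Z)\) is similar to
\(H_\gamma=\Gamma_r\widetilde M\Gamma_c\widetilde M^\top\).

\emph{Step 1: a deterministic bound.} For now, let \(\gamma\) be an arbitrary
complex vector. The matrix \(\Gamma(\Theta+E)\) has characteristic polynomial
\(\theta^{m-n}\det(\theta^2I-H_\gamma)\). Write this matrix as \(\Theta+Y\), where
\(Y=\Gamma E+(\Gamma-I)\Theta\). In an orthonormal Schur basis \((y_k)\), its
eigenvalues are
\[
 \theta_k=y_k^*\Theta y_k+y_k^*Yy_k,
 \qquad\text{so}\qquad \dist(\theta_k,[-1,1])\le|y_k^*Yy_k| .
\]
Any \(k\) of the numbers on the right sum to at most \(\|Y\|_{(k)}\).
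Lemma~\ref{lem:filter}(iii) now gives
\[
 |\det f(H_\gamma)|^2\le\exp\bigl(D\,\Xi_\delta(Y)\bigr).
\]
If all \(|\gamma_j|\le2\), then
\(\Xi_\delta(Y)\le2\,\Xi_{\delta/4}(E)+\sum_j(|\gamma_j-1|-\delta/2)_+\).

To handle larger \(\gamma_j\), factor \(f\) into linear terms. Each \(\gamma_j\)
enters \(H_\gamma\) as the coefficient of a matrix of rank at most one. Hence
\(\det f(H_\gamma)\) has degree at most \(D\) in each \(\gamma_j\). By the maximum
principle, a coordinate with \(|\gamma_j|>2\) can be moved to some point of
modulus two at the cost of a factor \((|\gamma_j|/2)^D\) in
\(|\det f(H_\gamma)|\).

Put \(\eta_j=\log(1+|\gamma_j-1|)\). A moved coordinate has
\(|\gamma_j|\le e^{\eta_j}\), and its new value is within \(3\le5\eta_j\) of one.
An unmoved coordinate has \(|\gamma_j-1|\le3\eta_j\). Splitting \(E\) into its
entrywise real and imaginary parts, we conclude that
\begin{equation}\label{eq:det}
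 |\Phi(Z)|^2\le\exp\Bigl(7D\Bigl[\Xi_{\delta/8}(\operatorname{Re}E)
 +\Xi_{\delta/8}(\operatorname{Im}E)
 +\sum_j\eta_j\mathbf 1\{\eta_j>\delta/6\}\Bigr]\Bigr).
\end{equation}
Split the last sum into its row part and its column part. By H\"older's
inequality, it suffices to prove \(\E e^{28DS}\le1+\eps\) for each of the four
resulting terms \(S\) in the bracket.

\emph{Step 2: the matrix terms.} We have \(E=\sum_t(w_t-1)X_t\), where
\[
 X_t=\frac{\sqrt{P_{i_ti_t}Q_{\alpha_t\alpha_t}}}{\nu}
 \bigl(e_{i_t}e_{n+\alpha_t}^\top+e_{n+\alpha_t}e_{i_t}^\top\bigr).
\]
The matrix \(\sum_tX_t^2\) is diagonal. Its entries are at most \(v\), since
\(\hat r_iP_{ii}\le1\), \(\hat c_\alpha Q_{\alpha\alpha}\le1\), and
\(P,Q\preceq LI\).

The real and imaginary parts of \(w_t-1\) are centered and lie in \([-3,3]\).
Each is dominated in convex order by a uniform variable on \(\{-3,3\}\), and
hence by \(4g_t\). We may therefore replace \(\operatorname{Re}E\) or
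\(\operatorname{Im}E\) by \(E'=4\sum_tg_tX_t\). For large \(C_1\),
\[
 \E\|E'\|\le4\sqrt{2v\log(4m)}\le\delta/16 .
\]
Cauchy--Schwarz within each cell gives \(\|E'\|_F^2\le32v\|g\|_2^2\). Thus
\(\|E'\|_{(k)}\) is \(\sqrt{32kv}\)-Lipschitz in \(g\), and its mean is at most
\(k\delta/16\). Take \(s=\delta/(512v)\), which exceeds \(28D\) for large
\(C_1\). Then
\[
 \E e^{s\,\Xi_{\delta/8}(E')}
 \le\sum_{k\ge0}e^{-sk\delta/16+16s^2kv}
 =\sum_{k\ge0}e^{-kC_1\Lambda/2^{14}}\le1+\eps .
\]

\emph{Step 3: the normalization terms.} Fix a row \(i\). If \(\hat r_i=0\), then
\(\eta_i=0\). Otherwise put \(x=L\hat r_i\), \(\zeta=r_i(Z)-\hat r_i\), and
\(u=L|\zeta|\). The variable \(\nu\zeta\) is a sum of \(\nu\hat r_i\) independent
centered terms of modulus at most three. Hoeffding's inequality gives
\[
 \Pr[u>y]\le4e^{-y^2/(Cvx)} .
\]
The ratio \(\gamma_i\) is the mean of \(e^{-t\zeta}\) when \(t\) is exponential
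with rate \(\hat r_i\), conditioned on \(t\le L\). So \(e^{\eta_i}\) is at most
the mean of \(e^{t|\zeta|}\), which shows that \(\eta_i\le u\). Dropping the
conditioning also gives \(\eta_i\le-\log(1-u/x)\le2u/x\) when \(u\le x/2\).

Consequently, \(\eta_i>y\) implies both \(u>y\) and \(u>x\min\{y,1\}/2\). For
\(y\ge\delta/6\), it implies \(u^2>x\delta y/12\), and so
\[
 \Pr[\eta_i>y]\le4e^{-\delta y/(Cv)}=4e^{-C_1\Lambda Dy/C}.
\]
Integrating this tail, for large \(C_1\) we get
\[
 \E\exp\bigl(28D\,\eta_i\mathbf 1\{\eta_i>\delta/6\}\bigr)
 \le1+8e^{-C_1\Lambda/C}\le1+\frac\eps{2m}.
\]
Different rows use disjoint sets of weights, so the \(\eta_i\) are independent.
The row term thus contributes at most \((1+\eps/(2m))^n\le1+\eps\). The same
argument applies to the columns, with \(1/\mu\le L\) in place of \(L\).
\end{proof}

\subsection{From a Poisson sample to a fixed sample}

Truncating the Poisson sample size causes a small error, which could break DPI.
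The error retains the squared minors of \(U\) as factors, so it can be absorbed
by a small multiple of \(\det(UU^\top)\), as in \cite[Appendix~B]{Kong26}. We
include a multiplier \(W\) for use in Section~\ref{sec:info}.

\begin{proposition}[Exact truncation]\label{prop:fixed}
Let \(W:\Delta_{n,m}\to\mathbb R\) be invariant under row permutations and have a
\(k\)-sample unbiased estimator bounded in absolute value by \(1+\eps\). Suppose
that \(\Phi W\) satisfies \eqref{dpi}. Then there is an admissible
\(\ell\)-payable \(F\) with \(\ell\le C(\nu+k)\) and \(|F-\Phi W|\le C\eps\). Its
DPI is strict when \(\rank U=n\) and \(T\) is not a permutation.
\end{proposition}
\begin{proof}
For \(S\subseteq[m]\) of size \(n\), let \(\Delta_S(Z)=\det Z_{\bullet S}\).
Write \(f(\lambda)=\lambda f_1(\lambda)\). By Cauchy--Binet,
\[
 \Phi=\sum_S\Delta_S^2\,G_S,\qquad
 G_S=\det f_1(H)\prod_ip_L(r_i)\prod_{\alpha\in S}p_{1/\mu}(c_\alpha).
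\]
Each \(G_S\) is entire and invariant under row permutations.

\emph{Size of the cofactors.} Let \(\|Z\|_1\le4\), and regard the \(n+m\) values
of \(p_L\) and \(p_{1/\mu}\) as free variables. As in Step 1 above, \(G_S\) has
degree at most \(D\) in each. If all have modulus at most \(L\), then
\(\|H\|\le16L^2\). On the disc of that radius, \(|f_1|\le(1+4L)^D\) by
Lemma~\ref{lem:filter}(iii) and the maximum principle. The actual values have
modulus at most \(Le^{L|r_i|}\) and \(Le^{L|c_\alpha|}\). Hence
\[
 |G_S(Z)|\le L^{2n}(1+4L)^{nD}e^{8DL}\le e^\nu .
\]
The last step uses \eqref{eq:nu} and \(n\log L\le n\log n+L\le2L\Lambda\).

\emph{The truncation error.} Let \(\ell_0=2n+k+\lceil10\nu\rceil\) and
\[
 \Phi^\flat=\sum_{N\le\ell_0}\frac{e^{-\nu}\nu^N}{N!}\,\Phi_N .
\]
By Proposition~\ref{prop:bound}, \(\Phi^\flat\) has an \(\ell_0\)-sample unbiased
estimator bounded by \(1+\eps\). Let \(g_{S,j}\) be the homogeneous part of
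degree \(j\) of \(e^{\nu\tau}G_S\). Comparing homogeneous parts in
Lemma~\ref{lem:unbiased} shows that, on the simplex,
\[
 \Phi^\flat=\Phi-\sum_S\Delta_S^2R_S,\qquad
 R_S=e^{-\nu}\sum_{j>\ell_0-2n}g_{S,j}.
\]
On the complex ball \(\|Z\|_1\le2\), Cauchy's estimate gives
\(|g_{S,j}|\le2^{-j}e^{5\nu}\). The estimator of \(W\) represents it by a
homogeneous polynomial bounded there by \(2^{k+1}\). So \(J_S=R_SW\) is bounded
on this ball by \(\rho:=e^{-\nu}\). By Cauchy's estimate again, \(J_S\) is
\(\rho\)-Lipschitz on the simplex for \(\|\cdot\|_1\). On the simplex it is also
invariant under row permutations.

\emph{Compensation.} Define
\[
 F_0=\Phi^\flat W+10\rho\det(UU^\top)=\Phi W+\sum_S\Delta_S^2\,(10\rho-J_S).
\]
This vanishes when \(\rank U<n\). Fix a column-stochastic \(T\), and put
\(\chi=1-(\det T)^2\in[0,1]\). We claim that some permutation matrix \(\Pi\)
satisfies \(\|TU-\Pi U\|_1\le8\chi\).

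This is trivial for \(\chi\ge1/4\), so suppose \(\chi<1/4\). Hadamard's
inequality gives \(1-\chi\le\|T_{\bullet j}\|_2^2\le\max_iT_{ij}\) for every
\(j\). If two columns had their largest entries in the same row, their difference
would have norm at most \(2\chi\). Then \(|\det T|\le2\chi<1/2\), which is
impossible. The largest entries therefore define a permutation matrix \(\Pi\).
Each column of \(T-\Pi\) has \(\ell^1\) norm at most \(2\chi\), which proves the
claim. This also shows that \(\chi=0\) only for permutations.

It follows that
\[
 \bigl(10\rho-J_S(U)\bigr)-(1-\chi)\bigl(10\rho-J_S(TU)\bigr)
 \ge10\rho\chi-\rho\chi-8\rho\chi=\rho\chi .
\]
Since \(\Delta_S(TU)^2=(1-\chi)\Delta_S(U)^2\), we obtain
\(F_0(U)-F_0(TU)\ge\rho\chi\det(UU^\top)\). This proves DPI and its strict form.

\emph{The estimator.} Pay \(\operatorname{sgn}\pi\) if there is a permutation
\(\pi\) with \(i_{2j-1}=j\), \(i_{2j}=\pi(j)\), and \(\alpha_{2j-1}=\alpha_{2j}\)
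for all \(j\le n\), and pay zero otherwise. This is an unbiased estimator of
\(\det(UU^\top)\) with values in \([-1,1]\). In particular,
\(|F_0-\Phi W|\le11\rho\le\eps\). Estimating \(\Phi^\flat\) and \(W\) on disjoint
samples gives an estimator of \(F_0\) bounded by \((1+\eps)^2+\eps\le1+4\eps\).
Take \(F=F_0/(1+4\eps)\).
\end{proof}

\begin{proof}[Proof of Theorem A]
Take \(L=L_0\le C\Lambda^2/(\mu\sigma^2)\). Since \(D\le C\Lambda/\sigma\), we
have \(\nu\le C\Lambda^5/(\mu\sigma^4)\). By Theorem~\ref{thm:dpi},
Proposition~\ref{prop:fixed} applies with \(W=1\). Lemma~\ref{lem:size} gives
\(F\ge1-C\eps\) on \(\cP(\mu,\sigma)\). Finally, replace \(\eps\) by \(\eps/C\).
\end{proof}

\begin{remark}[Computing the payment]
The bounded payment is an average over the weights. One may instead draw the
Poisson size \(N\) and the weights once, and use \(\operatorname{Re}\Phi(Z)\), or
zero if \(N>\ell_0\). This requires evaluating one matrix polynomial and one
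\(n\times n\) determinant. The resulting payment may leave \([-1,1]\), but it has
the same expectation. By Proposition~\ref{prop:bound}, its second moment is at
most one for every sequence of reports.
\end{remark}

\section{Consequences for information measures}\label{sec:info}

A natural estimator of \(I_G\) waits for one of Alice's reports to recur \(d\)
times; see~\cite{ABC26} for estimation of the quadratic score with a random
sample size. Imposing a deadline makes the sample size fixed but violates DPI. We
show that the margin in Theorem~\ref{thm:dpi} covers the violation.

\begin{proof}[Proof of Theorem C]
Take \(L=L_0/\eps\), so that \(L\ge128m/\eps\), and let \(k=\lceil8dL\rceil\).
Draw one sample, with row \(i\), and a deadline \(J\) uniform on
\(\{k+1,\dots,2k\}\). If at least \(d\) of the next \(J\) samples have row \(i\),
apply the estimator of \(G\) to the columns of the first \(d\) of these.
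Otherwise output zero. The expectation is
\[
 V(U)=\sum_{i:\,r_i>0}r_i\,g(r_i)\,G(U_{i\bullet}/r_i),\qquad
 g(r)=\Pr[\Bin(J,r)\ge d].
\]
Let \(N_r\) be the time of the \(d\)th success in Bernoulli trials with parameter
\(r\), and let \(h(r)=\Pr[N_r>k]\). The function \(h\) is nonincreasing, and
\(1-g\le h\). Since \(r\frac{d}{dr}\Pr[\Bin(j,r)\ge d]=j\Pr[N_r=j]\), we also
have \(rg'(r)\le2h(r)\). The inequalities of Markov and Chernoff give
\begin{equation}\label{eq:wait}
 rh(r)\le\frac dk\le\frac1{8L},\qquad\text{and}\qquad
 h(r)\le e^{-kr/8}\le e^{-b}\quad\text{if }r>b/L .
\end{equation}

Put \(W=V-G(c)+\eps\). It is invariant under row permutations, and it has an
unbiased estimator bounded by \(1+\eps\) from \(2k+d+1\) samples. Since
\(\sum_ir_ih(r_i)\le\eps/2\) and \(I_G\ge0\),
\begin{equation}\label{eq:W}
 \eps/2\le I_G+\eps/2\le W\le I_G+\eps .
\end{equation}

We claim that \(\Phi W\) satisfies DPI. As \(\Phi W\ge0\), we may assume that
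\(\rank U=n\) and \(T\) is invertible. Write \(r'=Tr\). Convexity of \(G\),
together with \(0\le G\le1\), gives
\[
 W(TU)-W(U)\le\sum_{i,j}T_{ij}\,r_j\bigl(g(r'_i)-g(r_j)\bigr)_+
 \le\sum_{i,j}T_{ij}\,h(r_j)\min\{r_j,\ 2(r'_i-r_j)_+\}.
\]
If \(\pi_{ij}\le1/2\), then \(Lr_j\le a_j\le2(1-\pi_{ij})a_j\). If
\(\pi_{ij}>1/2\), then
\(L(r_i'-r_j)\le(1-\pi_{ij})A_i\le2(1-\pi_{ij})a_j\). In both cases the minimum
is at most \(4(1-\pi_{ij})a_j/L\).

Now \(a_j/L\le r_j+1/L\). By \eqref{eq:wait}, the quantity \(4h(r_j)a_j/L\) is
always at most \(8/L\le\eps/16\). For heavy \(j\) it is at most
\(8e^{-b}\le8\beta(b)\le\eps\psi_0/4\). It is therefore at most
\(\eps\vartheta_j/2\) for every \(j\). With \eqref{eq:W}, this yields
\[
 W(TU)\le W(U)+\frac\eps2\,\cE(T,U)\le e^{\cE(T,U)}W(U).
\]
Multiplying by the inequality of Theorem~\ref{thm:dpi} proves the claim.

By Lemma~\ref{lem:size} and \eqref{eq:W}, we have \(\Phi W\le I_G+\eps\)
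everywhere and \(\Phi W\ge I_G-\eps\) on \(\cP(\mu,\sigma)\). Apply
Proposition~\ref{prop:fixed}, which uses
\(C(\nu+dL)\le Cd\Lambda^5/(\eps\mu\sigma^4)\) samples, and replace \(\eps\) by
\(\eps/C\).
\end{proof}

\begin{corollary}[Shannon mutual information]\label{cor:shannon}
Let \(I(U)\) denote Shannon mutual information. There is a statistic of at most
\(Cm\Lambda^6/(\eps^2\mu\sigma^4)\) samples, with values in
\([-\log m,\log m]\), whose expectation \(F\) is admissible, is at most
\(I+\eps\) everywhere, and is at least \(I-\eps\) on \(\cP(\mu,\sigma)\).
\end{corollary}
\begin{proof}
Let \(\mathsf H\) denote entropy, and let \(\hat y\) be the empirical
distribution of \(d=\lceil2m/\eps\rceil\) samples from a distribution \(y\) on
\([m]\). The function \(y\mapsto\E\,\mathsf H(\hat y)\) is a sum of univariate
Bernstein polynomials of \(-t\log t\), so it is concave. Moreover,
\[
 0\le\mathsf H(y)-\E\,\mathsf H(\hat y)=\E\,\mathrm{KL}(\hat y\,\|\,y)
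 \le\E\,\chi^2(\hat y\,\|\,y)\le m/d\le\eps/2 .
\]
Thus \(G(y)=1-\E\,\mathsf H(\hat y)/\log m\) meets the hypothesis of Theorem C,
and \(|(\log m)I_G-I|\le\eps/2\). Apply that theorem with accuracy
\(\eps/(2\log m)\), and multiply the statistic by \(\log m\).
\end{proof}

For \(n=m\), \(\mu\) of order \(1/n\), and fixed \(\sigma\) and \(\eps\), this is
\(\widetilde O(n^2)\) samples. Up to logarithms, that is the sample size already
needed to estimate the entropy of a general \(n\times n\) table, with no
incentive requirement~\cite{JVHW15,WY16}.

\section{Task bounds for peer prediction with bounded payments}\label{sec:pp}

We use the model of~\cite{Kong26}. Signal pairs are i.i.d.\ from an unknown
\(P\in\Delta_{n,n}\). A \emph{memoryless} strategy applies one channel
independently on all tasks, so strategies \(T\) and \(S\) produce i.i.d.\ reports
with law \(TPS^\top\).

\begin{corollary}[A bounded dominantly truthful mechanism]
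There is a mechanism with at most \(C\Lambda^5/(\mu\sigma^4)\) tasks and payments
in \([-1,1]\) that has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every prior and every memoryless strategy of the peer, truthful
reporting is optimal among memoryless strategies. Independent reports earn zero
in expectation.
\item If \(P\) and \(P^\top\) lie in \(\cP(\mu,\sigma)\), each agent expects at
least \(1-\eps\) under truthful reporting. No strategy profile raises either
expected payment by more than \(\eps\), even if the agents collude and use their
entire signal vectors.
\end{enumerate}
\end{corollary}
\begin{proof}
Pay Alice the statistic of Theorem A, and pay Bob the same statistic with the
roles exchanged. Part (i) is admissibility, applied at \(PS^\top\) for Alice and
at \((TP)^\top\) for Bob. Part (ii) follows from Theorem A and the fact that no
payment exceeds one.
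\end{proof}

If the statistic of Corollary~\ref{cor:shannon} is used instead, part (i) still
holds. At the priors in part (ii), every memoryless profile then costs each agent
at least \(I(P)-I(TPS^\top)-2\eps\).

For the lower bounds we use two results of Kong. An admissible polynomial
vanishes at every \(U\) with a zero row~\cite[Theorem~3.3]{Kong26}. It also
vanishes whenever one row is a nonnegative combination of the
others~\cite[Lemma~4.2]{Kong26}. Both apply here, because an \(\ell\)-payable
functional is represented by a homogeneous polynomial of degree \(\ell\).

\begin{proof}[Proof of Theorem B]
(i) Average the estimator over the orderings of the samples. Its values are then
the coefficients of the homogeneous polynomial \(F\), up to positive multinomial
factors. Since \(F\) vanishes when any row is zero, every monomial that omits a
row has coefficient zero. The averaged estimator thus vanishes unless all \(n\)
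rows occur in the sample. Multinomial counts are negatively
associated~\cite{JP83}, so
\[
 F(U)\le\prod_i\bigl(1-(1-r_i)^\ell\bigr)
 \le\exp\Bigl(-\sum_i(1-r_i)^\ell\Bigr)\le\exp\bigl(-n(1-1/n)^\ell\bigr).
\]
Finally, \((1-1/n)^n\ge1/4\).

(ii) Let \(P\) be block diagonal, with \(k=\lfloor n/2\rfloor\ge n/3\) blocks
\[
 \frac1{2n}\begin{pmatrix}1+\sigma&1-\sigma\\1-\sigma&1+\sigma\end{pmatrix}
\]
and, if \(n\) is odd, a last diagonal entry \(1/n\). Then
\(P\in\cP(1/n,\sigma)\). Obtain \(P^{(j)}\) by setting \(\sigma=0\) in block
\(j\). This matrix has two equal rows, so \(F(P^{(j)})=0\). Also
\[
 \chi^2(P^{(j)}\,\|\,P)=\frac{2\sigma^2}{n(1-\sigma^2)}\le\frac{3\sigma^2}n .
\]
Let \(Q=k^{-1}\sum_j(P^{(j)})^{\otimes\ell}\). The estimator has mean zero under
\(Q\). The differences \(P^{(j)}-P\) have disjoint supports, so the cross terms
in \(\chi^2(Q\,\|\,P^{\otimes\ell})\) vanish. Hence
\[
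 \frac14\le F(P)^2\le\|Q-P^{\otimes\ell}\|_1^2
 \le\chi^2(Q\,\|\,P^{\otimes\ell})\le\frac3n\bigl(e^{3\sigma^2\ell/n}-1\bigr).
\]
Rearranging gives the claim.
\end{proof}

\begin{remark}[Amplifying DMI does not suffice]\label{rem:dmi}
Suppose \(F=\phi(n^{2n}(\det U)^2)\) is \(\ell\)-payable, where \(\phi\) is a
polynomial with \(\phi(0)=0\). Then \(F(P_s)=\phi(s^{2(n-1)})\) has degree at
most \(\ell\) in \(s\). So \(\deg\phi\le\ell/2\), and \(|\phi|\le1\) on
\([0,1]\). Markov's inequality for polynomials gives \(|\phi'|\le\ell^2\) there,
and therefore \(F(P_\sigma)\le\ell^2\sigma^{2(n-1)}\).
\end{remark}

\section{Discussion}

The determinant factor required by DPI forces vanishing at rank deficiency, but
it does not force small rewards elsewhere. The least number of tasks for a
nonzero reward and the least number for a nearly maximal one differ, on
well-conditioned balanced priors, by a factor between \(\log n\) and
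\(\log^5n\).

Three questions remain. First, the dependence on conditioning lies between
\(\sigma^{-2}\) and \(\sigma^{-4}\), and we have not optimized the logarithms or
the constants, which are large. Second, our DPI is one-sided. This is what
dominant truthfulness requires, but we do not know whether one functional can
satisfy exact DPI on both sides at the same sample size. Third, DMI keeps
truthful reporting an exact best response among joint-task strategies when the
peer is memoryless~\cite{Fro26}. For our mechanism we prove this only up to
\(\eps\), and only at well-conditioned priors.

\appendix
\section{The saturating polynomial}\label{app:filter}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Let \(j=\lceil2/\sigma\rceil\). For \(u=4\sin^2\varphi\) with
\(0\le\varphi\le\pi/2\), put
\[
 k(u)=\Bigl(\frac{\sin j\varphi}{j\sin\varphi}\Bigr)^6 .
\]
This is a polynomial in \(u\) of degree \(3(j-1)\). It satisfies
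\(0\le k(u)\le\min\{1,(4/(j^2u))^3\}\) on \([0,4]\), and \(k\ge(2/\pi)^6\) on
\([0,4/j^2]\). Also \(k\ge j^{-6}\sin^6j\varphi\). Hence, with absolute implied
constants,
\begin{equation}\label{eq:k}
 \int_0^4k(u)\,du\asymp j^{-2},\qquad \int_0^4u\,k(u)\,du\asymp j^{-4},\qquad
 \int_1^4k(u)\,du\ge\frac{j^{-6}}C .
\end{equation}
On \([0,4]\), define
\[
 h(\lambda)=\frac{\int_0^4\min\{\lambda,u\}\,k(u)\,du}{\int_0^4u\,k(u)\,du},
 \qquad f(\lambda)=1-\bigl(1-h(\lambda)/2\bigr)^q .
\]
The derivative \(h'(\lambda)\) is a positive multiple of \(\int_\lambda^4k\). So
\(h\) is a polynomial of degree less than \(3j\), strictly increasing and concave
on \([0,4]\), with \(h(0)=0\) and \(h(4)=1\). The polynomial \(f(\theta^2)\) has
degree at most \(6jq\le18q/\sigma\).

(i) The function \(f\) is a concave increasing function of \(h\), so it is
concave and strictly increasing, with values in \([0,1]\). The lower bound on
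\(k\) near zero and \eqref{eq:k} give \(h(\sigma^2/4)\ge h(j^{-2})\ge1/C\). Thus
\(f(\sigma^2/4)\ge1-e^{-q/C}\).

(ii) Concavity and \(f(0)=0\) give
\(\lambda f'(\lambda)\le f(\lambda)\le\lambda f'(0)\). Therefore
\[
 1\ge\psi(\lambda)\ge\frac{f'(\lambda)}{f'(0)}
 =\bigl(1-h(\lambda)/2\bigr)^{q-1}\,\frac{\int_\lambda^4k}{\int_0^4k}.
\]
By \eqref{eq:k}, \(h(\lambda)\le Cj^2\lambda\), and for \(\lambda\le1\) the last
ratio is at least \(\max\{1-Cj^2\lambda,\ j^{-4}/C\}\). So \(\psi(\lambda)\) is
at least both \(1-Cqj^2\lambda\) and \(2^{-q}j^{-4}/C\).

(iii) Bernstein's growth lemma states that a polynomial \(P\) of degree at most
\(d\), bounded by one on \([-2,2]\), satisfies
\(|P(2\cos z)|\le e^{d|\operatorname{Im}z|}\) for complex \(z\). In particular,
\begin{equation}\label{eq:growth}
 |P(\theta)|\le(1+|\theta|)^d,\qquad
 |P(\theta)|\le e^{Cd\dist(\theta,[-1,1])}.
\end{equation}
The first bound gives the first assertion. For the second, write
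\(\theta=x+\zeta\), where \(x\) is the nearest point of \([-1,1]\). Applying
\eqref{eq:growth} and Cauchy's estimate to \(h(\theta^2)\) gives
\(|h(\theta^2)-h(x^2)|\le Cj|\zeta|\) for \(|\zeta|\le1/j\). Note that
\(1-h(x^2)/2\in[1/2,1]\). If \(C_0\) is large and \(|\zeta|\le2\delta\), it
follows that
\[
 \bigl(1-h(\theta^2)/2\bigr)^q=y(1+z)\qquad\text{with }0<y\le1,\quad|z|\le1 .
\]
Then \(|f(\theta^2)|\le(1-y)+y|z|\le1\). If \(|\zeta|>2\delta\), then
\(|\zeta|\le2(|\zeta|-\delta)\), and \eqref{eq:growth} gives
\(|f(\theta^2)|\le e^{Cjq|\zeta|}\le e^{D(|\zeta|-\delta)}\) for large \(C_0\).
\end{proof}

\end{document}
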